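\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Morphisms of orbifolds with corners that push forward differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solomon and Tukachinsky developed the push-forward of differential forms along proper submersions of orbifolds with corners. We extend their main theorem to a larger class of morphisms, the toric submersions, and prove that this class is the largest possible: a morphism takes smooth densities to smooth densities if and only if it is a toric submersion. No analyticity or finite type condition is imposed. The main tool is a converse to the principle of non-stationary phase for arbitrary smooth phases.
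\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Chain level constructions in symplectic geometry push differential forms forward along maps between moduli spaces, which in good cases are orbifolds with corners. Solomon and Tukachinsky~\cite[Theorem~1]{ST} establish the necessary calculus for relatively oriented proper submersions. It consists of invariance under $2$-morphisms, functoriality, the projection formula, base change, and Stokes' theorem. Kedar and Solomon~\cite{KS} extend it to local coefficients, again for submersions. Along other morphisms, the push-forward is defined in~\cite{ST} only as a current.

We determine for which morphisms this current is always a smooth form. The answer is not the class of submersions. For instance, the height function $S^2\to[-1,1]$ takes smooth forms to forms that are smooth up to the boundary. Excluding further examples is the harder part of the problem. A critical point in high dimension may affect only high derivatives of the push-forward, where positivity gives no information, and the critical set of a smooth function may be any closed set.

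\subsection{Statement of results}
We follow the terminology and orientation conventions of~\cite{ST}. A map of manifolds with corners is smooth if all its derivatives are continuous up to the boundary, and it is a submersion if it is locally the projection from a product. An orbifold with corners $\X$ is an \'etale proper groupoid $s,t:X_1\to X_0$ in manifolds with corners. A morphism $f=F|R:\X\to\Y$ consists of a refinement $R:\X'\to\X$ and a smooth functor $F:\X'\to\Y$.

\begin{dfn}\label{dfn:toric}
A smooth map $f:M\to N$ of manifolds with corners is a \textbf{toric submersion} if for every $p\in M$ there are charts centered at $p$ and $f(p)$ in which $f$ is the map
\begin{gather*}
\R^l\times\prod_{j=1}^k\big(\C^{c_j}\times[0,\infty)^{b_j}\big)\times W\longrightarrow \R^l\times[0,\infty)^k,\\
\big(y,(z_j,s_j)_j,w\big)\longmapsto(y,q_1,\ldots,q_k),\qquad q_j=|z_j|^2+s_{j1}+\cdots+s_{jb_j}.
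\end{gather*}
Here $c_j+b_j\ge1$ for all $j$, and $W$ is a product of lines and half-lines. A morphism $F|R$ of orbifolds with corners is a toric submersion if the map of objects $F_0$ is.
\end{dfn}

Submersions are the case $c_j=0$, $b_j=1$. Other examples include the moment map of a compact symplectic toric manifold onto its polytope, and the degeneracy maps between standard simplices.

A \textbf{twisted form} is a form with values in the orientation line bundle. Twisted forms of top degree are densities, and twisted forms pull back along relatively oriented morphisms. The vertical boundary $\d^v\X$ is defined in Section~\ref{ssec:moc}. Our first result extends the push-forward statements of~\cite[Theorem~1]{ST}. The statements there on pull-back alone already hold for all morphisms.

\begin{thm}\label{thm:main}
Let $f:\X\to\Y$ be a relatively oriented proper toric submersion of orbifolds with corners. There is a unique map $f_*:A^*(\X)\to A^*(\Y)$ such that
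\begin{equation}\label{eq:adj}
\int_\Y\gamma\wedge f_*\xi=\int_\X f^*\gamma\wedge\xi
\end{equation}
for all $\xi\in A^*(\X)$ and all compactly supported twisted forms $\gamma$ on $\Y$. It is linear and continuous, and for a submersion it is the push-forward of~\cite{ST}. For relatively oriented proper toric submersions $f,g$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If there is a relatively oriented $2$-morphism $f\Rightarrow g$, then $f_*=g_*$.
\item\label{b} If $f\circ g$ is defined, it is a proper toric submersion and $(f\circ g)_*=f_*\circ g_*$.
\item\label{c} For $\alpha\in A^*(\Y)$ and $\beta\in A^*(\X)$, we have $f_*(f^*\alpha\wedge\beta)=\alpha\wedge f_*\beta$.
\item\label{d} Suppose $g:\Y\to\cZ$, and let $h:\X\to\cZ$ be any morphism, not necessarily strongly smooth. If either $g$ or $h$ is a submersion, then the weak fiber product $\X\times_\cZ\Y$ exists. Its projection $q$ to $\X$ is a proper toric submersion. Giving $q$ the pull-back relative orientation and writing $p$ for the projection to $\Y$, we have
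\[
q_*p^*=h^*g_*.
\]
\item\label{e} The restriction $f|_{\d^v\X}$ is a proper toric submersion. If $\dim\X=n$ and $\xi\in A^r(\X)$, then
\[
d(f_*\xi)=f_*(d\xi)+(-1)^{n+r}(f|_{\d^v\X})_*\xi.
\]
\end{enumerate}
\end{thm}

Some hypothesis is needed in~\ref{d} for the fiber product to be an orbifold with corners: two copies of $|z|^2:\C\to[0,\infty)$ give a cone over a torus.

The principal result of the paper is that Theorem~\ref{thm:main} cannot be extended further.

\begin{thm}\label{thm:sharp}
For a morphism $f:\X\to\Y$ of orbifolds with corners, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{i} $f$ is a toric submersion.
\item\label{ii} The push-forward, as a measure, of every compactly supported smooth density on $\X$ is a smooth density on $\Y$.
\end{enumerate}
If $f$ is proper and relatively oriented, and $\Y$ is locally orientable, they are also equivalent to the following.
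\begin{enumerate}[label=(\roman*),resume]
\item\label{iii} For every $\xi\in A^*(\X)$ there is a form $f_*\xi\in A^*(\Y)$ satisfying~\eqref{eq:adj}.
\end{enumerate}
If $f$ is strongly smooth or $\d\Y=\emptyset$, then \ref{i} holds if and only if $f$ is a submersion.
\end{thm}

Locally orientable means that the isotropy groups preserve local orientations. Remark~\ref{rem:or} shows that this is needed for~\ref{iii}. For compact oriented $\Y$, equation~\eqref{eq:adj} follows from~\ref{c} together with~\ref{b} for the map $\Y\to pt$. So, these two properties of push-forward already force $f$ to be a toric submersion.

For real valued functions on manifolds without boundary, we obtain a quantitative statement.

\begin{thm}\label{thm:osc}
Let $O\subset\R^n$ be open, $n\ge1$, and let $g:O\to\R$ be a smooth function with a critical point. For every $\eps>0$ there is $\varphi\in C_c^\infty(O)$ such that
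\[
\limsup_{\lambda\to+\infty}\ \lambda^{n+\eps}\left|\int e^{i\lambda g}\varphi\,dx\right|=\infty.
\]
\end{thm}

We do not claim that the exponent $n$ is optimal. A nondegenerate critical point gives $n/2$.

\subsection{Outline}
Section~\ref{sec:toric} constructs the push-forward on manifolds with corners, states the classification in that setting, and discusses earlier work. Section~\ref{sec:osc} contains the main estimate and the proof of Theorem~\ref{thm:osc}. Section~\ref{sec:class} deduces the classification. Section~\ref{sec:orb} passes to orbifolds and proves Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\section{Toric submersions and integration}\label{sec:toric}

\subsection{Manifolds with corners}\label{ssec:moc}
Let $f:M\to N$ be a toric submersion. Over the interior of $N$ we have $k=0$ in Definition~\ref{dfn:toric}, so there $f$ is a submersion. A strongly smooth map pulls back each boundary defining function, locally, either to zero or to a boundary defining function. For $f$ this means that $c_j=0$ and $b_j=1$ for all $j$. Thus, the strongly smooth toric submersions are exactly the submersions. This proves the last assertion of Theorem~\ref{thm:sharp}.

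The \textbf{vertical boundary} $\d^vM\subset\d M$ consists of the germs of boundary faces that $f$ does not map into the boundary of $N$. In the local model, the faces excluded are the faces $\{s_{j1}=0\}$ with $c_j=0$ and $b_j=1$. The restriction to any other face is again a local model. So, $\d^vM$ is open and closed in $\d M$, and $f|_{\d^vM}$ is a toric submersion. For a submersion we recover the fiberwise boundary. The definition is invariant under local diffeomorphisms, so it also defines $\d^v\X$ for orbifolds.

\subsection{Integration properties}
Call a smooth map $f:M\to N$ \textbf{admissible} if it pushes every compactly supported smooth density forward to a measure given by a density that is smooth up to the boundary. Admissibility is local on $M$ by partitions of unity, and it is preserved by composition.

\begin{prop}\label{prop:class}
A smooth map of manifolds with corners is admissible if and only if it is a toric submersion. In particular, toric submersions are closed under composition.
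\end{prop}

We prove sufficiency now and necessity in Section~\ref{sec:class}.

\begin{proof}[Proof of sufficiency]
The local model is a composition of projections and of maps $\Id\times\sigma$, where $\sigma(s_1,s_2)=s_1+s_2$ on $[0,\infty)^2$ or $\sigma(z)=|z|^2$ on $\C$. Projections are admissible. The two maps $\sigma$ take a density $\varphi$ to
\[
t\int_0^1\varphi\big(\vartheta t,(1-\vartheta)t\big)\,d\vartheta
\qquad\text{and}\qquad
\frac12\int_0^{2\pi}\varphi(\sqrt t\,e^{i\vartheta})\,d\vartheta
\]
respectively. The first is clearly smooth in $t\ge0$ and any parameters. The second is a smooth even function of $\sqrt t$, so the same holds by Whitney's theorem~\cite{Wh}.
\end{proof}

\begin{lm}\label{lm:push}
Let $f:M\to N$ be a relatively oriented toric submersion, and let $\xi$ be a form on $M$ such that $f|_{\supp\xi}$ is proper. There is a unique smooth form $f_*\xi$ satisfying~\eqref{eq:adj}, and it is supported in $f(\supp\xi)$. If $f$ is a submersion, then $f_*$ is integration over the fiber and commutes with base change along every smooth map.
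\end{lm}
\begin{proof}
Uniqueness and the claim on supports are clear. So, we may assume that $N$ is a chart with coordinates $w$ and that $\xi$ has compact support. For each multi-index $I$ of length $\dim M-\deg\xi$, the density $f^*dw_I\wedge\xi$ pushes forward to $v_I\,dw$ with $v_I$ smooth. Define $f_*\xi$ by $dw_I\wedge f_*\xi=v_I\,dw$.

Consider a projection $N\times W\to N$. By Fubini's theorem, $f_*$ takes $\varphi\,dw_I\wedge\mathrm{vol}_W$ to $(\int_W\varphi\,\mathrm{vol}_W)\,dw_I$, and it annihilates terms of lower degree along $W$. This formula commutes with pull-back along any smooth map to $N$. The pull-back relative orientation of~\cite{ST} is the one that leaves the orientation of $W$ unchanged.
\end{proof}

\subsection{Historical context}
Defining push-forward by~\eqref{eq:adj} is standard; see for example~\cite{Par}. The sufficiency in Proposition~\ref{prop:class} is elementary, and for moment maps it is familiar from Duistermaat--Heckman theory~\cite{DH}. Melrose~\cite{Mel} goes beyond submersions in another way, by admitting densities that are not smooth at the boundary. Wang and Yan~\cite{WY} instead restrict to forms that are flat along the critical set. Boundedness and integrability of push-forward measures under algebraic and analytic maps are related to singularities in~\cite{AA,GHS}.

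For real analytic functions, the question of whether a critical point must be visible in the asymptotics of oscillatory integrals is associated with Palamodov~\cite{Pal}. See Jeddi~\cite{Je} for the proof of his conjecture, and Barlet~\cite{Bar} for a description of the asymptotics at isolated singularities in terms of monodromy. We claim no novelty for the qualitative statement of Theorem~\ref{thm:osc} in the analytic case. We have not found the smooth case, or the necessity in Proposition~\ref{prop:class}, in the literature.

Our proof borrows several ideas. The chain in Lemma~\ref{lm:chain} is a semialgebraic substitute for a Lefschetz thimble, as in Pham's saddle point method~\cite{Ph}. The closed form in Section~\ref{ssec:pair} is modeled on the Kuranishi trick and on the weighted kernels of Berndtsson and Andersson~\cite{BA}. The step from a gradient inequality to the Morse--Bott property in Lemma~\ref{lm:MB} is known~\cite{Fe,RB}, and we include a short proof. The passage from manifolds to groupoids uses the machinery of~\cite{ST}, which builds on~\cite{Be}.

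\section{Oscillatory integrals}\label{sec:osc}

\subsection{Main definitions}
Let $O\subset\R^m$ be open, $m\ge2$, and let $\Phi:O\to\R$ be smooth. Where $d\Phi\ne0$, the derivatives of the Dirac distribution pull back to distributions $\delta^{(k)}(\Phi)$. We will need extensions of these across the singular points of $\{\Phi=0\}$.

\begin{dfn}
A \textbf{delta family} for $\Phi$ is a sequence of distributions $\delta_0,\delta_1,\ldots$ on $O$ such that, with $\delta_{-1}=0$,
\begin{equation}\label{eq:delta}
\d_j\delta_k=(\d_j\Phi)\,\delta_{k+1},\qquad \Phi\,\delta_k=-k\,\delta_{k-1}.
\end{equation}
A point $p$ is \textbf{ordinary} if $\Phi(p)=0$, $d\Phi(p)\neq0$, and $\delta_0=\delta(\Phi)$ near $p$.
\end{dfn}

By the first relation, $\delta_k=\delta^{(k)}(\Phi)$ for all $k$ near an ordinary point. Write $\nabla'=(\d_1,\ldots,\d_{m-1})$.

\begin{prop}\label{prop:key}
Let $(\delta_k)$ be a delta family for $\Phi$ and let $\eps>0$. Suppose that
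\begin{equation}\label{eq:decay}
\delta_k(e^{i\lambda x_m}\varphi)=O(\lambda^{-\eps})\quad\text{as }\lambda\to+\infty
\end{equation}
for all $\varphi\in C_c^\infty(O)$ and $0\le k\le m-1$. Then for every compact $K\subset O$ there is $c>0$ such that
\[
|\nabla'\Phi(p)|\ge c\,|\d_m\Phi(p)|
\]
at every ordinary point $p\in K$.
\end{prop}

To prove this, we replace $\Phi$ by a Taylor polynomial and find a chain in its complex zero set that meets the real locus only at $p$. We express the intersection number in terms of the $\delta_k$. If the conclusion failed, then \eqref{eq:decay} would make this number small.

The next lemma provides the chain. The dot denotes the complex bilinear product on $\C^m$. The mass of a chain is its volume counted with the absolute values of the multiplicities.

\begin{lm}\label{lm:chain}
Let $P$ be a real polynomial of degree at most $D$ with $P(0)=0$ and $\nabla P(0)\ne0$. Let $\nu$ be a nonzero real multiple of $\nabla P(0)$, let $a,\lambda>0$, and put
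\[
V=\{y\in\C^m\mid P(y)=0\},\qquad S(y)=a\,y\cdot y-i\lambda\,\nu\cdot y.
\]
There is a compact semialgebraic $(m-1)$-chain $\Gamma$ in $V\cap\{\Re S\le0\}$ such that:
\begin{enumerate}
\item near $0$, it is a smooth oriented disk centered at $0$, with multiplicity one;
\item its boundary lies in $\{|y|\ge1\}$;
\item its mass in the unit ball is bounded by a constant depending only on $m$ and $D$.
\end{enumerate}
\end{lm}

\subsection{Construction of the chain}
We use the following standard facts.
\begin{itemize}
\item A polynomial function on a complex affine variety, possibly singular, is a topological fiber bundle over the complement of a finite subset of $\C$ \cite[Corollaire~5.1]{Ve}.
\item A compact semialgebraic set has a semialgebraic triangulation compatible with finitely many given semialgebraic subsets. A semialgebraic family of such configurations is semialgebraically trivial over each piece of a finite semialgebraic partition of the parameter space \cite[Theorems~9.2.1 and~9.3.2]{BCR}.
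\item In a semialgebraic family of sets of dimension $e$, the $e$-dimensional volumes of the intersections with the unit ball are uniformly bounded \cite[Chapter~5]{YC}.
\item Smooth forms can be integrated over compact semialgebraic chains, and Stokes' theorem holds \cite{He}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lm:chain}]
Near $0$, the hypersurface $V$ is a graph $y=w+h(w)\nu$ over the complex hyperplane $\nu\cdot w=0$. The function $h$ vanishes to second order and has real Taylor coefficients. Diagonalize its quadratic part in a real orthonormal basis. Then
\[
S|_V=\sum_{j=1}^{m-1}(a+i\mu_j)w_j^2+O(|w|^3),\qquad\mu_j\in\R.
\]
Let $L$ be the real $(m-1)$-plane on which each $(a+i\mu_j)w_j^2$ is real and nonpositive. Let $\Delta\subset V$ be the graph over the closed ball of small radius $\varrho$ in $L$. Then $\Re S<0$ on $\Delta\setminus\{0\}$.

Let $\Sigma\subset\C$ be a finite set off which $S:V\to\C$ is a fiber bundle. For small $\varrho$, the set $S(\d\Delta)$ lies in a half-disk $\{\Re\zeta<0,\ |\zeta|<r\}$ disjoint from $\Sigma$. Hence $S|_{\d\Delta}$ is homotopic within $\{\Re\zeta<0\}\setminus\Sigma$ to a constant of modulus greater than $a+\lambda|\nu|$. Lift this homotopy to $V$. Since $|S|\le a+\lambda|\nu|$ on the unit ball, the lift moves $\d\Delta$ out of the unit ball. By compactness, it takes place in
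\[
T=V\cap\{\Re S\le-\beta,\ |y|\le R\}
\]
for some $\beta,R>0$. Put $T'=T\cap\{|y|\ge1\}$. We have shown that $[\d\Delta]=0$ in $H_{m-2}(T,T')$. By triangulation, there is a semialgebraic chain $\Gamma'$ in $T$ such that $\Gamma=\Delta-\Gamma'$ has boundary in $T'$. This gives (1) and~(2).

For (3), observe that $\Delta$ is cut out of $V$ by the conditions $w\in L$, $|w|\le\varrho$, $|y|\le2\varrho$, where $w$ is the projection of $y$ along $\nu$. So, all the configurations $(\Delta,T,T')$ belong to a single semialgebraic family depending only on $m$ and $D$. Its parameters are $P,\nu,a,\lambda,L,\varrho,\beta,R$. Partition the parameter space into finitely many pieces over which the family is trivial. In each piece that contains a configuration constructed above, choose $\Gamma$ for one such configuration and transport it to the others by the trivialization. The resulting chains satisfy (1) and~(2). They have bounded multiplicities, and their simplices belong to finitely many semialgebraic families. The volume bound now gives~(3).
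\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{ssec:pair}
Suppose that $p\in K$ is ordinary, $\lambda\ge1$, and
\[
|\nabla'\Phi(p)|\le\lambda^{-1}|\d_m\Phi(p)|.
\]
It suffices to bound $\lambda$ independently of $p$. Below, $C$ denotes constants independent of $p$, of $\lambda$, and of a further parameter $\kappa\ge1$.

\subsubsection{Choice of constants}
Fix $\chi_0\in C_c^\infty(O)$ equal to $1$ near $K$. By~\eqref{eq:decay} and the Banach--Steinhaus theorem, there is $N$ such that
\begin{equation}\label{eq:BS}
|\delta_k(e^{i\lambda x_m}\varphi)|\le C\lambda^{-\eps}\|\varphi\|_{C^N},\qquad 0\le k\le m-1,
\end{equation}
for all $\varphi$ supported in $\supp\chi_0$. Enlarge $N$ so that $\delta_0,\ldots,\delta_{m+1}$ have order at most $N$ near $\supp\chi_0$. Choose $\theta\in(0,1]$ and then an integer $D$ such that
\begin{equation}\label{eq:const}
\theta(m+N)\le\eps/2,\qquad \theta(D-N)/2\ge m+N+2.
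\end{equation}
None of these choices depends on $p$ or $\lambda$.

Translate $p$ to the origin, which does not affect~\eqref{eq:BS}. Put
\[
a=\lambda^\theta,\qquad b=\d_m\Phi(0)\ne0,\qquad\nu=\nabla\Phi(0)/b.
\]
Then $|\lambda\nu-\lambda e_m|\le1$, where $e_m$ is the last basis vector. Let $P$ be the Taylor polynomial of $\Phi$ at $0$ of degree $D$. Its coefficients are bounded by $C$, and on $\supp\chi_0$ we have
\begin{equation}\label{eq:taylor}
|\d^\alpha(\Phi-P)(x)|\le C|x|^{D-N},\qquad|\alpha|\le N+1.
\end{equation}
Let $V,S,\Gamma$ be as in Lemma~\ref{lm:chain}.

\subsubsection{A closed form}
Put $G(x,y)=\int_0^1\nabla P(y+t(x-y))\,dt$, so that $P(x)-P(y)=(x-y)\cdot G(x,y)$. For $x\in\R^m$, $y\in\C^m$, $\tau\in\R$, and $\kappa\ge1$, define
\begin{gather*}
u=x-y,\qquad \eta=\kappa\big(a(x+y)+a\bar u-i\lambda\nu\big)-\tau G(x,y),\\
\Psi=S(x)-S(y)+a|u|^2,\qquad
\Omega=e^{-\kappa\Psi}\,du_1\wedge\cdots\wedge du_m\wedge d\eta_1\wedge\cdots\wedge d\eta_m.
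\end{gather*}
The differentials are taken in all the variables $x,y,\tau,\kappa$. We have
\begin{equation}\label{eq:ueta}
u\cdot\eta=\kappa\Psi-\tau P(x)+\tau P(y).
\end{equation}
Therefore $e^{\tau P(x)-\tau P(y)}\Omega$ is the pull-back of the holomorphic top degree form $e^{-u\cdot\eta}du\wedge d\eta$ on $\C^{2m}$, and so it is closed. For $y\in\Gamma$ we have $P(y)=0$ and
\begin{equation}\label{eq:pos}
\Re\Psi\ge a\big(|x|^2+|x-y|^2\big).
\end{equation}

Fix a smooth function $\chi(y)$ with compact support in $\{|y|<1\}$, equal to $1$ for $|y|\le1/2$. Integration of $\chi\Omega$ over $y\in\Gamma$ gives an $(m+1)$-form $\Xi$ in the $m+2$ variables $\kappa,\tau,x$. Both $P(y)$ and its differential vanish along $\Gamma$. So, Stokes' theorem gives
\[
d\Xi+d(\tau P(x))\wedge\Xi=\pm\int_\Gamma d\chi\wedge\Omega=:E\,d\kappa\wedge d\tau\wedge dx.
\]
Write $\Xi$ as the contraction of $d\kappa\wedge d\tau\wedge dx$ with a vector field $A\d_\kappa+B_0\d_\tau+\sum_{j=1}^mB_j\d_j$. The last equation becomes
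\begin{equation}\label{eq:div}
\d_\kappa A+(\d_\tau+P)B_0+\sum_{j=1}^m(\d_j+\tau\d_jP)B_j=E.
\end{equation}
The functions $A,B_0,\ldots,B_m,E$ are polynomials in $\tau$ of degree at most $m$, with coefficients smooth in $(x,\kappa)$. Moreover, $A$ has degree at most $m-1$, because one of the factors $d\eta_j$ must supply $d\tau$.

Let $x\in\supp\chi_0$ and $|y|\le1$. The $x$-derivatives of $\Psi$ of positive order are bounded by $C\lambda$. The coefficients of the $d\eta_j$, as polynomials in $\tau$, are bounded by $C\kappa\lambda$ together with their $x$-derivatives. Combining this with~\eqref{eq:pos} and the mass bound, we obtain for each coefficient in $\tau$ and for $|\alpha|\le N$,
\begin{equation}\label{eq:BE}
|\d_x^\alpha B_j|\le C(\kappa\lambda)^{m+N}e^{-\kappa a|x|^2},\qquad
|\d_x^\alpha E|\le C(\kappa\lambda)^{m+N}e^{-\kappa a/8}.
\end{equation}
For $E$ we used that $|x|^2+|x-y|^2\ge1/8$ when $y\in\supp d\chi$.

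\subsubsection{The pairing is small}
Define a functional on $C_c^\infty(O)[\tau]$ by
\[
\Lambda\Big(\sum_k\varphi_k\tau^k\Big)=\sum_k\delta_k(\varphi_k).
\]
Relations~\eqref{eq:delta} say that $\Lambda$ vanishes on the images of $\d_j+\tau\d_j\Phi$ and $\d_\tau+\Phi$. Put
\[
I(\kappa)=\Lambda(\chi_0A).
\]
Equation~\eqref{eq:div} gives
\[
I'(\kappa)=\Lambda\Big(\chi_0E+\chi_0(\Phi-P)B_0+\sum_{j=1}^m\big(\d_j\chi_0+\chi_0\,\tau\,\d_j(\Phi-P)\big)B_j\Big).
\]
Only $\delta_0,\ldots,\delta_{m+1}$ occur here, and $d\chi_0$ vanishes on a ball of fixed radius about the origin. Thus \eqref{eq:taylor}, \eqref{eq:BE}, and~\eqref{eq:const} imply
\[
|I'(\kappa)|\le C(\kappa\lambda)^{m+N}(\kappa a)^{-(D-N)/2}\le C(\kappa\lambda)^{-2}.
\]

Next take $\kappa=1$. The $d\kappa$ terms of the $d\eta_j$ do not contribute to $A$. The coefficients of the other terms are bounded by $Ca$, together with their $x$-derivatives. Since $|\lambda\nu-\lambda e_m|\le1$, the $x$-derivatives of positive order of $\Psi+i\lambda x_m$ are also bounded by $Ca$. Therefore
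\[
\chi_0A|_{\kappa=1}=e^{i\lambda x_m}\sum_{k=0}^{m-1}\varphi_k\tau^k,\qquad\|\varphi_k\|_{C^N}\le Ca^{m+N}\le C\lambda^{\eps/2}.
\]
By~\eqref{eq:BS}, we get $|I(1)|\le C\lambda^{-\eps/2}$. Integrating the bound on $I'$, we conclude that
\begin{equation}\label{eq:small}
|I(\kappa)|\le C(\lambda^{-\eps/2}+\lambda^{-2})\qquad\text{for all }\kappa\ge1.
\end{equation}

\subsubsection{The limit of the pairing}
We claim that
\begin{equation}\label{eq:limit}
\lim_{\kappa\to\infty}|I(\kappa)|=(2\pi)^{m-1}.
\end{equation}
Here $p$ and $\lambda$ are fixed, and no uniformity in them is needed. By~\eqref{eq:pos}, inserting a cutoff equal to $1$ near $x=y=0$ changes $I(\kappa)$ by an exponentially small amount. So, we may work where $\delta_k=\delta^{(k)}(\Phi)$, where $|\d_m\Phi|\ge|b|/2$, and where $\Gamma$ is a smooth disk. Parametrize the disk by a map $Y$ from a neighborhood of $0$ in $\R^{m-1}$, with $Y(0)=0$.

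For any $\tau_0\in\C$, the identity $e^{\tau_0t}(\d_t+\tau_0)^k\delta=\delta^{(k)}$ shows that in this region
\[
\Lambda\big(\varphi(x,\tau)\big)=\Lambda\big(e^{\tau_0\Phi}\varphi(x,\tau+\tau_0)\big).
\]
Take $\tau_0=-i\kappa\lambda/b$ and substitute
\[
x=\kappa^{-1/2}x',\qquad y=Y(\kappa^{-1/2}y'),\qquad\tau=\tau_0+\kappa^{1/2}\tau'.
\]
As functions of the new variables, put
\[
\Phi_\kappa=\kappa^{1/2}\Phi(x),\qquad Q_\kappa=\kappa\big(\Psi+i\lambda\Phi(x)/b\big),\qquad u_\kappa=\kappa^{1/2}u,\qquad\eta_\kappa=\kappa^{-1/2}\eta.
\]
Let $\sum_k\Theta_{\kappa,k}(\tau')^k$ be the Jacobian determinant of $(u_\kappa,\eta_\kappa)$ with respect to $(x',y',\tau')$. We have
\[
\delta^{(k)}(\Phi)=\kappa^{(k+1)/2}\delta^{(k)}(\Phi_\kappa),\qquad(\tau-\tau_0)^kd\tau=\kappa^{(k+1)/2}(\tau')^kd\tau'.
\]
The two scaling factors agree. So, omitting the cutoff from the notation,
\begin{equation}\label{eq:resc}
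I(\kappa)=\pm\sum_k\iint\delta^{(k)}(\Phi_\kappa)\,e^{-Q_\kappa}\,\Theta_{\kappa,k}\,dx'\,dy'+o(1).
\end{equation}

As $\kappa\to\infty$, the function $\Phi_\kappa$ converges to the linear form $t=b\,\nu\cdot x'$. The function $\Psi+i\lambda\Phi(x)/b$ vanishes to second order at the origin of $\R^m\times\Gamma$, so $Q_\kappa$ converges to a quadratic form $Q(x',y')$. Since $G(0,0)=b\nu$, the expression
\[
\eta_\kappa=\kappa^{1/2}\big(a(x+y)+a\bar u+i\lambda(G/b-\nu)\big)-\tau'G
\]
shows that $(u_\kappa,\eta_\kappa)$ converges to a linear map $(u_\infty,\eta_\infty)$. Denote its constant Jacobian by $\Theta$. By Taylor's theorem, all these limits hold locally uniformly with all derivatives, and the derivatives have polynomial bounds independent of $\kappa$. By~\eqref{eq:pos}, $\Re Q_\kappa$ is bounded below by a fixed positive definite quadratic form. Use $\Phi_\kappa$ in place of $x'_m$ as a coordinate in~\eqref{eq:resc}. Dominated convergence then gives
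\[
\lim_{\kappa\to\infty}I(\kappa)=\pm\,\Theta\iint\delta(t)\,e^{-Q}\,dx'\,dy'.
\]

Up to sign, the right side is invariant under real linear changes of the coordinates $(x',y')$. Use coordinates $(t,v)$ with $v\in\R^{2m-2}$, and write $Q_{vv}$ for the Hessian of $Q$ in $v$. Its real part is positive definite, so the Gaussian integral has modulus $(2\pi)^{m-1}|\det Q_{vv}|^{-1/2}$. On the other hand, $P$ and $\Phi$ have the same $2$-jet, so~\eqref{eq:ueta} gives
\[
u_\infty\cdot\eta_\infty=Q(t,v)-\tau't.
\]
Taking the Hessian determinant of both sides in $(t,v,\tau')$ yields $|\Theta|^2=|\det Q_{vv}|$. This proves~\eqref{eq:limit}.

Together, \eqref{eq:small} and~\eqref{eq:limit} bound $\lambda$ independently of $p$. This proves Proposition~\ref{prop:key}. \qed

\subsection{Proof of Theorem~\ref{thm:osc}}
Suppose that $\int e^{i\lambda g}\varphi\,dx=O(\lambda^{-n-\eps})$ for all $\varphi\in C_c^\infty(O)$. On $O\times\R$, take $\Phi(x,z)=z-g(x)$ and $\delta_k=\delta^{(k)}(\Phi)$. Thus $m=n+1$, and every point of the graph of $g$ is ordinary. For $k\le n$ and $\varphi\in C_c^\infty(O\times\R)$,
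\[
\delta_k(e^{i\lambda z}\varphi)=(-1)^k\int e^{i\lambda g(x)}\big((i\lambda+\d_z)^k\varphi\big)(x,g(x))\,dx=O(\lambda^{-\eps}).
\]
Proposition~\ref{prop:key} shows that $\nabla g$ vanishes nowhere, which is a contradiction. \qed

\section{Admissible maps}\label{sec:class}

In this section we prove the necessity in Proposition~\ref{prop:class}. We denote by $O$ an open neighborhood of $0$ in $\R^n$, which we shrink as needed.

\subsection{Maps to the half-line}

\begin{lm}\label{lm:MB}
Let $q:O\to[0,\infty)$ be admissible with $q(0)=0$. Then near $0$ we have $q=|Z|^2$ for a submersion $Z:O\to\C^d$ with $d\ge1$.
\end{lm}
\begin{proof}
For $\varphi\in C_c^\infty(O)$, write $q_*(\varphi\,dx)=v_\varphi(t)\,dt$. By the closed graph theorem, $\varphi\mapsto v_\varphi$ is continuous into $C^\infty([0,\infty))$. So, $U(t):\varphi\mapsto v_\varphi(t)$ is a smooth family of distributions for $t\ge0$. Clearly $v_{q\varphi}=tv_\varphi$. For $\psi\in C_c^\infty((0,\infty))$, integration by parts gives
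\[
\int\psi(q)\,\d_j\varphi\,dx=-\int\psi'(q)\,\varphi\,\d_jq\,dx,
\]
so $v_{\d_j\varphi}=\d_tv_{\varphi\,\d_jq}$. In terms of $U$, these identities read
\[
(t-q)U=0,\qquad\d_jU=-(\d_jq)\,\d_tU,
\]
and by continuity they hold also at $t=0$.

On $O\times\R^2$ put $\Phi(x,z)=|z|^2-q(x)$, and define
\[
\delta_k(\varphi)=\int_{\R^2}\big(\d_t^kU\big)(|z|^2)\big(\varphi(\cdot,z)\big)\,dz.
\]
Differentiating the identities for $U$ shows that $(\delta_k)$ is a delta family for $\Phi$. The integrand is a smooth compactly supported function of $z$. Hence $\delta_k(e^{i\lambda z_2}\varphi)$ decays rapidly in $\lambda$.

If $\varphi=\varphi_1(x)\varphi_2(z)$ with $0\notin\supp\varphi_2$, then polar coordinates give
\[
\delta_0(\varphi)=\frac12\int_O\int_0^{2\pi}\varphi_1(x)\,\varphi_2\big(\sqrt{q(x)}\,e^{i\vartheta}\big)\,d\vartheta\,dx=\delta(\Phi)(\varphi).
\]
Such products span a dense subspace of the test functions on $\{z\ne0\}$. So, the point $(x,0,\sqrt{q(x)})$ is ordinary whenever $q(x)>0$. Proposition~\ref{prop:key} now gives $c>0$ such that
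\begin{equation}\label{eq:PL}
|\nabla\sqrt q|\ge c\qquad\text{near $0$, wherever }q>0.
\end{equation}

By the Morse lemma with parameters, there are coordinates $(x',x'')$ in which $q=|x'|^2+r(x'')$, with $r\ge0$ and $r=O(|x''|^3)$. Restricting~\eqref{eq:PL} to $x'=0$ and decreasing $c$, we get $|\nabla\sqrt r|\ge c$ wherever $r>0$. Choose $R$ so small that $\sqrt r\le cR/4$ on the sphere $|x''|=R$. Suppose that $r(x_0)>0$ for some $|x_0|<R/2$. The function
\[
\sqrt{r(x'')}-\tfrac c2|x''-x_0|
\]
is positive at $x_0$ and negative on the sphere. So, it has a positive maximum inside the ball. At that point $r>0$ and $|\nabla\sqrt r|\le c/2$, which is a contradiction. Thus $q=|x'|^2$ near $0$.

Let $e$ be the number of coordinates $x'$. Take a nonzero nonnegative product density that is constant in $x'$ near $x'=0$. For small $t$, the mass of $\{q\le t\}$ is a positive multiple of $t^{e/2}$. By admissibility, this is a smooth function of $t\ge0$ that vanishes at $0$. So, $e$ is even and positive.
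\end{proof}

\subsection{Maps to a corner}

\begin{lm}\label{lm:indep}
Let $f=(h,q_1,\ldots,q_k):O\to\R^l\times[0,\infty)^k$ be admissible with $f(0)=0$. Suppose $q_j=|Z_j|^2$ for submersions $Z_j:O\to\C^{d_j}$ with $d_j\ge1$. Then $(h,Z_1,\ldots,Z_k)$ is a submersion at $0$.
\end{lm}
\begin{proof}
We use induction on $k$. Let $k=0$. Every nontrivial linear combination $g$ of the components of $h$ is admissible. In particular $n\ge1$ if there is such a $g$. The integral $\int e^{i\lambda g}\varphi\,dx$ is the Fourier transform of a smooth compactly supported function, so it decays rapidly. Theorem~\ref{thm:osc} gives $dg(0)\ne0$, as required.

Let $k\ge1$. Use $Z_1$ as part of a coordinate system to write $O=B\times O'$, where $B\subset\C^{d_1}$ is a ball and $O'=\{Z_1=0\}$. Let $\varphi\in C_c^\infty(O')$ and $\beta\in C_c^\infty(B)$ be nonnegative, with $\beta=1$ near $0$. Let $v(y,t)\ge0$ be the smooth density of the push-forward of $\beta\varphi$ by $f$.

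The mass of $\{t_j\le\epsilon\}$ is $O(\epsilon^{d_j})$. If the first Taylor coefficient of $v$ along $t_j=0$ that is not identically zero has order $i$, then that coefficient is nonnegative, and the mass is comparable to $\epsilon^{i+1}$. Thus $i\ge d_j-1$. It follows that $v=v'\prod_jt_j^{d_j-1}$ with $v'$ smooth.

Put $f'=(h,q_2,\ldots,q_k)$. For any smooth function $\psi$ on the target of $f'$,
\[
\epsilon^{-d_1}\int_{\{q_1\le\epsilon\}}(\psi\circ f')\,\beta\varphi=\epsilon^{-d_1}\int_{\{t_1\le\epsilon\}}\psi\,v.
\]
Let $\epsilon\to0$. We find that $f'|_{O'}$ pushes $\varphi$ forward to a positive constant times
\[
v'|_{t_1=0}\prod_{j\ge2}t_j^{d_j-1}.
\]
Every real test function is a difference of nonnegative ones, so $f'|_{O'}$ is admissible. Moreover, for $j\ge2$, the $\varphi$-mass of $\{q_j\le\epsilon\}$ in $O'$ is $O(\epsilon^{d_j})$.

Apply Lemma~\ref{lm:MB} to $q_j|_{O'}$. If its Hessian at $0$ has rank $2d'_j$, then for $\varphi$ of small support with $\varphi(0)>0$, the same mass is comparable to $\epsilon^{d_j'}$. Hence $d_j'\ge d_j$. The Hessian in question is $2|dZ_j|^2$ restricted to $T_0O'$, so $Z_j|_{O'}$ is a submersion at $0$. By induction, $(h,Z_2,\ldots,Z_k)|_{O'}$ is a submersion at $0$, and the lemma follows.
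\end{proof}

\subsection{Proof of necessity in Proposition~\ref{prop:class}}
Let $f=(h,q_1,\ldots,q_k)$ be an admissible map to $\R^l\times[0,\infty)^k$, defined near the origin of $\R^n\times[0,\infty)^b$, with $f(0)=0$. Write $(x,s)$ for the coordinates on the source. The map
\[
\pi:\R^n\times\C^b\to\R^n\times[0,\infty)^b,\qquad\pi(x,w)=(x,|w_1|^2,\ldots,|w_b|^2),
\]
is admissible. Hence so are $f\circ\pi$ and its components. By Lemmas~\ref{lm:MB} and~\ref{lm:indep}, we have $q_j\circ\pi=|Z_j|^2$, where $(h\circ\pi,Z_1,\ldots,Z_k)$ is a submersion at $0$.

The quadratic part of $q_j\circ\pi$ is
\[
|dZ_j(0)|^2=Q_j(x)+\sum_i\frac{\d q_j}{\d s_i}(0)\,|w_i|^2,
\]
where $Q_j$ is the quadratic part of $q_j(x,0)$. Let $I_j$ be the set of $i$ with $\d q_j/\d s_i(0)>0$, and let $E_j\subset(\R^n)^*$ be the annihilator of $\ker Q_j$. The real components of $dZ_j(0)$ span the sum of $E_j$ and the duals of the $w_i$-planes for $i\in I_j$. We draw three conclusions:
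\begin{itemize}
\item the sets $I_j$ are disjoint;
\item $\dim E_j=2c_j$ is even, and $c_j+|I_j|\ge1$;
\item the spaces $E_j$ and the components of $d_xh(0)$ are linearly independent.
\end{itemize}

Fix $j$ and choose linear coordinates $x=(x',x'')$ with $Q_j=|x'|^2$. Set $s_i=0$ for $i\in I_j$ in $q_j$, and apply the Morse lemma in $x'$ with the other variables as parameters. Then use Hadamard's lemma to restore the variables $s_i$. We obtain
\[
q_j=|z_j|^2+r_j+\sum_{i\in I_j}e_is_i.
\]
Here the functions $e_i$ are smooth and positive, $z_j$ takes values in $\C^{c_j}$, and the components of $d_xz_j(0)$ span $E_j$. The function $r_j$ depends only on $x''$ and the $s_i$ with $i\notin I_j$. It is nonnegative because its values are values of $q_j$.

It follows that the submanifold $\{Z_j=0\}$ is contained in the submanifold
\[
\{z_j\circ\pi=0,\ w_i=0\text{ for }i\in I_j\}.
\]
They have the same codimension, so they agree near $0$. The second is a graph over the variables $x''$ and $w_i$, $i\notin I_j$. Therefore $r_j$ vanishes identically near $0$.

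Finally, replace $s_i$ by $e_is_i$ for $i\in\bigcup_jI_j$. Replace $x$ by $h,z_1,\ldots,z_k$, together with linear functions of $x$ that complete their $x$-differentials to a basis. The Jacobian at $0$ is block triangular and invertible, and each $s_i$ has been multiplied by a positive function. So, this is a chart of the manifold with corners. In it, $f$ has the form of Definition~\ref{dfn:toric}. \qed

\section{Integration properties on orbifolds}\label{sec:orb}

\subsection{Main definitions}
We recall what we need from~\cite[Section~4]{ST}. A subset $C\subset X_0$ is clean if $t|_{s^{-1}(C)}$ is proper, or equivalently if $C$ is proper over the orbit space $|\X|$. A proper functor is proper on clean sets and takes them to clean sets. For a form $\eta$ on $X_0$ with clean support,
\[
J\eta:=t_*s^*\eta=s_*t^*\eta
\]
is an invariant form, that is, a form on $\X$. There is a partition of unity, namely a cleanly supported function $\rho\ge0$ with $J\rho=1$. Refinements push partitions of unity forward to partitions of unity, and they induce isomorphisms on forms.

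The operator $J$ is a locally finite sum over arrows, so it applies to twisted forms too. It commutes with $d$, with restriction to the boundary, and with multiplication by invariant forms. The integral of a compactly supported density $\mu$ on $\X$ is $\int_\X\mu=\int_{X_0}\rho\mu$. For a compactly supported density $\mu_0$ on $X_0$,
\begin{equation}\label{eq:J}
\int_\X J\mu_0=\int_{X_0}\rho\;t_*s^*\mu_0=\int_{X_0}(s_*t^*\rho)\,\mu_0=\int_{X_0}\mu_0.
\end{equation}
Every invariant twisted form $\mu$ equals $J(\rho\mu)$. So, \eqref{eq:J} shows that the integral is independent of $\rho$, and hence invariant under refinements. It also shows that Stokes' theorem holds on $\X$. Furthermore, for $\zeta\in A^*(\X)$ and a compactly supported twisted form $\gamma_0$ on $X_0$,
\begin{equation}\label{eq:test}
\int_\X J\gamma_0\wedge\zeta=\int_{X_0}\gamma_0\wedge\zeta.
\end{equation}
Thus a form on $\X$ is determined by its pairings with twisted forms compactly supported in the interior.

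For relatively oriented $f=F|R$, the pull-back of a twisted form is defined by $R^*f^*\gamma=F^*\gamma$, just as for ordinary forms. It is functorial and invariant under relatively oriented $2$-morphisms.

\begin{dfn}\label{dfn:push}
Let $f=F|R$ be a relatively oriented proper toric submersion, and let $\rho$ be a partition of unity on the source $\X'$ of $F$. Using Lemma~\ref{lm:push}, define
\[
f_*\xi=J\,(F_0)_*(\rho\,R^*\xi).
\]
\end{dfn}

This makes sense because $F_0$ is proper on $\supp\rho$ and $F_0(\supp\rho)$ is clean. For a submersion it is the definition of~\cite{ST}.

\subsection{Proof of Theorem~\ref{thm:main}}
By~\eqref{eq:J} and Lemma~\ref{lm:push},
\[
\int_\Y\gamma\wedge f_*\xi=\int_{Y_0}\gamma\wedge(F_0)_*(\rho R^*\xi)=\int_{X_0'}\rho\,F_0^*\gamma\wedge R^*\xi=\int_\X f^*\gamma\wedge\xi.
\]
This is~\eqref{eq:adj}. Uniqueness follows from~\eqref{eq:test}. Equation~\eqref{eq:adj} also shows that the linear map $f_*$ between Fr\'echet spaces has closed graph, so it is continuous.

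\subsubsection{Properties \ref{a}, \ref{b}, and~\ref{c}}
Property~\ref{a} follows from~\eqref{eq:adj} because $f^*\gamma=g^*\gamma$. The map of objects representing $f\circ g$ is locally a composition of those representing $f$ and $g$ with local diffeomorphisms. So, it is a toric submersion by Proposition~\ref{prop:class}. Properness is preserved by composition, and applying~\eqref{eq:adj} twice gives~\ref{b}. For~\ref{c}, both sides pair with $\gamma$ to give $\int_\X f^*(\gamma\wedge\alpha)\wedge\beta$.

\subsubsection{Property~\ref{d}}
We adapt the argument of~\cite[Section~5]{ST}. As there, refinements and~\ref{b} reduce the claim to the case of smooth functors $H:\X\to\cZ$ and $G:\Y\to\cZ$. Let $\cP$ be the groupoid with objects
\[
P_0=X_0\times_{Z_0}Z_1\times_{Z_0}Y_0,
\]
in which an arrow out of $(x,z,y)$ is a pair of arrows out of $x$ and $y$. If $G_0$ is locally the projection $Z_0\times W\to Z_0$, then $P_0$ is locally $X_0\times W$, and $q_0$ is the projection. If $H_0$ is locally such a projection, then $P_0$ is locally $Y_0\times W$, and $q_0=G_0\times\Id_W$. In both cases, the spaces of objects and arrows are fiber products of manifolds with corners, and $q$ is a toric submersion. The construction of weak fiber products in~\cite[Section~5.1]{ST} uses strong smoothness only to obtain these fiber products of manifolds. So, $\cP$ is the weak fiber product.

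Let $\rho_X,\rho_Y$ be partitions of unity. The map $G_0$ is proper on $\supp\rho_Y$ and its image is clean, so $q_0$ is proper on $p_0^{-1}(\supp\rho_Y)$. For compact $K\subset X_0$, each orbit lying over the image of $K$ meets the compact set $q_0^{-1}(K)\cap p_0^{-1}(\supp\rho_Y)$. Hence $q$ is proper. The function $\rho_X(x)\rho_Y(y)$ has clean support by~\cite[Lemma~5.9]{ST}, whose proof is purely topological. By the description of the arrows, it is a partition of unity on $\cP$.

Suppose that $G$ is a submersion, and let $\xi\in A^*(\Y)$. Base change in Lemma~\ref{lm:push}, first along $t$ and then along $H_0$, gives
\[
(q_0)_*p_0^*(\rho_Y\xi)=H_0^*\,s_*t^*(G_0)_*(\rho_Y\xi)=H^*G_*\xi.
\]
Therefore
\[
q_*p^*\xi=J\big(\rho_X\,(q_0)_*p_0^*(\rho_Y\xi)\big)=J(\rho_X\,H^*G_*\xi)=H^*G_*\xi.
\]

Suppose instead that $H$ is a submersion. Over the interior of $\cZ$, the functor $G$ is a submersion. Push-forward commutes with restriction to open subsets of the target. So, the identity holds over the preimage in $\X$ of the interior of $\cZ$. This preimage is dense and both sides are smooth, so the identity holds everywhere.

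\subsubsection{Property~\ref{e}}
By Section~\ref{ssec:moc}, $f|_{\d^v\X}$ is a toric submersion. It is proper because $\d^v\X\to\X$ is proper. Let $\gamma$ be a twisted form of degree $n-r-1$, compactly supported in the interior of $\Y$. Stokes' theorem on $\Y$ and on $\X$ gives
\begin{align*}
\int_\Y\gamma\wedge df_*\xi&=(-1)^{n+r}\int_\Y d\gamma\wedge f_*\xi=(-1)^{n+r}\int_\X df^*\gamma\wedge\xi\\
&=\int_\X f^*\gamma\wedge d\xi+(-1)^{n+r}\int_{\d\X}f^*\gamma\wedge\xi.
\end{align*}
The complement of $\d^v\X$ in $\d\X$ maps to the boundary of $\Y$, near which $\gamma$ vanishes. So, the last integral may be taken over $\d^v\X$. Applying~\eqref{eq:adj} to both terms completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
If~\ref{i} holds, the formula of Definition~\ref{dfn:push} applied to densities gives~\ref{ii}, and Theorem~\ref{thm:main} gives~\ref{iii}. For the converses, write $f=F|R$. By Proposition~\ref{prop:class}, it suffices to show that $F_0$ is admissible. The hypotheses only control sums over isotropy groups, so we must separate the terms of such a sum.

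A point of $Y_0$ with isotropy group $H$ has a neighborhood $N$ over which $\Y$ is the action groupoid of the finite group $H$; see~\cite{Mo}. By averaging, choose coordinates $w=(y,t)\in\R^l\times[0,\infty)^k$ on $N$ in which $H$ acts orthogonally on $y$ and permutes the $t_j$. Put $M=F_0^{-1}(N)$, and let $\mu$ be a compactly supported smooth density on $M$.

Assume~\ref{ii}. Apply it to the density on $\X$ corresponding to $J\mu$, and test against $J\psi$ for $\psi\in C_c^\infty(N)$. On $N$ we have $J\psi=\sum_{h\in H}\psi\circ h$. So, \eqref{eq:J} shows that
\begin{equation}\label{eq:trace}
\sum_{h\in H}h_*(F_0)_*\mu\quad\text{is a smooth density on }N.
\end{equation}
Assume~\ref{iii} instead. Then $N$ has an $H$-invariant orientation, which induces an orientation of $M$. Regard $\mu$ as a top degree form and $\psi$ as a twisted function. The same argument gives~\eqref{eq:trace}.

If $\mu\ge0$, each term of~\eqref{eq:trace} is dominated by the sum. Hence, for every $\mu$, the measure $(F_0)_*\mu$ has a bounded density $v$. We may replace $H$ by its image in the linear group, since this only divides the sum by an integer. Apply~\eqref{eq:trace} to the product of $\mu$ with polynomials in the components of $F_0$. We find that
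\[
\sum_{g\in H}\Pi(w,gw)\,v(gw)
\]
is smooth for every polynomial $\Pi(w,w')$. For each $h\ne1$, choose a coordinate function $\ell_h$ with $\ell_h\circ h\ne\ell_h$, and take
\[
\Pi(w,w')=\prod_{h\ne1}\big(\ell_h(w')-\ell_h(hw)\big).
\]
All terms with $g\ne1$ vanish. Thus $v\prod_{h\ne1}(\ell_h-\ell_h\circ h)$ is smooth.

Each factor $\ell=\ell_h-\ell_h\circ h$ is either a nonzero linear form in $y$ or a difference $t_i-t_j$. Suppose that $v'$ is bounded and $\ell v'$ is smooth. Then $\ell v'$ vanishes on $\{\ell=0\}$, and Hadamard's lemma shows that $v'$ is smooth. For $\ell=t_i-t_j$, the lemma is applied along the segment that moves $t_i$ to $t_j$, which stays in the corner. Removing the factors one at a time, we conclude that $v$ is smooth. So, $F_0$ is admissible. \qed

\begin{rem}\label{rem:or}
Let $f$ map a point to the origin of the quotient orbifold $\R/\{\pm1\}$. The twisted functions on the target are the odd functions on $\R$, so $f_*=0$ satisfies~\eqref{eq:adj}. But $f$ is not a toric submersion. Thus, without local orientability, one must use densities as in~\ref{ii}.
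\end{rem}

\end{document}
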